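\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Spectra of hyperbolic weighted composition semigroups]{A short proof of
the Gao--Zhou theorem on spectra of hyperbolic weighted composition semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{weighted composition operators, semigroups, spectra, Fredholm index}
\subjclass[2020]{Primary 47A10; Secondary 47A53, 47B33, 47D03}

\begin{abstract}
Gao and Zhou determined the spectrum of the generator of a weighted composition
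$C_0$-semigroup on a Bergman space whose semiflow is hyperbolic and analytic at
its self-contact points. We give a short proof of their theorem in full
generality. Off finitely many vertical lines, each boundary fixed point imposes
either one condition or none on the solutions of the resolvent equation.
Counting these conditions gives the spectrum, and also the Fredholm index and
the essential spectrum.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A family $(T_t)_{t\geq0}$ of bounded operators on a Banach space is a
\emph{$C_0$-semigroup} if $T_0$ is the identity, $T_{s+t}=T_sT_t$, and all orbits
$t\mapsto T_tf$ are continuous. Its \emph{generator} $A$ sends $f$ to the
derivative of this orbit at $t=0$, on the dense subspace $D(A)$ where the
derivative exists. We refer to \cite{EN} for the general theory.

Our subject is the spectrum of $A$ when $T_t$ is a \emph{weighted composition
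operator}
$$T_tf=u_tC_{\varphi_t}f=u_t\cdot f\circ\varphi_t$$
on a Bergman space of the unit disk $\D$, and $(\varphi_t)$ is a hyperbolic
semiflow. For groups, where each $\varphi_t$ is an automorphism, the spectrum
was found by Abadias, Gal\'e, Miana and Oliva-Maza \cite{AGMO}. Eigenvalues in
the unweighted case are studied in \cite{Bet,KTZ}. Recently Gao and Zhou
\cite{GZ} described the spectrum without assuming invertibility or bounded
weights, under a regularity hypothesis at the self-contact points of
$(\varphi_t)$. Their result is Theorem \ref{main} below.

The proof in \cite{GZ} is the only one we know of. It uses the petals of the
semiflow, the shape of the Koenigs domain near its ends, and two-sided estimates
for a semicoboundary inside and outside the petals. It then bounds the spectral
radius of $T_t$, determines the eigenvalues, and treats the resolvent equation
in five cases.

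The proof given here needs no petals, no spectral radius, no prior knowledge of
the eigenvalues, and no division into cases by the order of the exponents
$\gamma_j$ attached to the fixed points. The main difficulty is that backward
orbits may leave the disk. We avoid them by integrating along \emph{straight
rays} in a half-disk at the fixed point, where the required estimate is Hardy's
inequality. One average of the weight over time makes this possible. The other
estimates follow from a contraction property of $T_1$ and the boundedness of
$T_t$. The outcome is a formula for the index of $\lambda-A$, from which the
spectrum can be read off. The essential spectrum comes from the same argument.

Several ideas are taken from \cite{GZ}: linearizing at the fixed points, solving
the resolvent equation explicitly, testing the resulting boundary integrals on
polynomials, comparing $u_t$ with $(\varphi_t')^{2/p}$, and moving the exponents
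by changing the weight. No result of \cite{GZ} is assumed. The average in Lemma
\ref{average} is the device behind Karamata's representation theorem
\cite[Chapter 1]{BGT}. Claim \ref{rays} follows the classical proof of Hardy's
inequality by dilations, and the splitting in Claim \ref{transport} is
Vitushkin's localization \cite{Gam}. Index counts of this kind are familiar for
differential equations on the line \cite{Pal}.

Section \ref{prelim} fixes the notation, and Section \ref{results} states the
results. Section \ref{flows} collects what we need about semiflows and
semicocycles, and Section \ref{eigen} estimates the formal eigenfunctions. The
theorems are proved in Section \ref{proofs}, and Section \ref{further} contains
closing remarks.

\section{Preliminaries}\label{prelim}

Fix $1\leq p<\infty$. We write $\|f\|_Y=(\int_Y|f|^p\,\dd V)^{1/p}$, where
$\dd V$ is area measure. The Bergman space $A^p$ consists of the holomorphic
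functions on $\D$ with $\|f\|_\D<\infty$. For $\zeta\in\partial\D$ put
$B(\zeta,r)=\{z\in\D:|z-\zeta|<r\}$, and let $A^p_\zeta$ be the set of
holomorphic functions $F$ on $\D$ with $\|F\|_{B(\zeta,r)}<\infty$ for some
$r>0$. By compactness, $A^p=\bigcap_\zeta A^p_\zeta$. The sub-mean value
inequality gives
\begin{equation}\label{growth}
|F(z)|\leq(1-|z|)^{-2/p}\,\|F\|_{B(\zeta,r)},\qquad z\in B(\zeta,r/2).
\end{equation}

Throughout, $T_t=u_tC_{\varphi_t}$ is a $C_0$-semigroup on $A^p$ with generator
$A$. Thus the $\varphi_t$ are holomorphic self-maps of $\D$, the $u_t$ are
holomorphic, both depend continuously on $t$ at each point, and
$$\varphi_0=\mathrm{id},\quad\varphi_{t+s}=\varphi_t\circ\varphi_s,\qquad
u_0=1,\quad u_{t+s}=u_t\cdot u_s\circ\varphi_t.$$
We also apply $T_t$ to arbitrary holomorphic functions on $\D$. The semiflow
$(\varphi_t)$ is assumed \emph{hyperbolic}: its Denjoy--Wolff point $\zeta_0$
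lies on $\partial\D$, and the angular derivative $\varphi_1'(\zeta_0)$ is less
than $1$. A \emph{fixed point} is a point $\zeta\in\partial\D$ at which every
$\varphi_t$ has angular limit $\zeta$. We use three standard facts.

\begin{enumerate}
\item[(F1)] There is a univalent map $h$ of $\D$ into a horizontal strip with
$h\circ\varphi_t=h+t$ \cite[Theorem 9.3.5]{BCD}. Hence each $\varphi_t$ is
univalent, and the zero-free function $G=1/h'$ satisfies
$\partial_t\varphi_t=G\circ\varphi_t=G\varphi_t'$.

\item[(F2)] Suppose that some $\varphi_\tau$, $\tau>0$, has angular limit $\zeta$
and a finite angular derivative at $\zeta\in\partial\D$. Then $\zeta$ is a fixed
point, and there is a real number $\alpha$, the \emph{spectral value}, such that
$\varphi_t'(\zeta)=\e^{-\alpha t}$ for all $t$ and $G(z)/(z-\zeta)$ has angular
limit $-\alpha$ at $\zeta$. One has $\alpha>0$ if $\zeta=\zeta_0$, and $\alpha<0$
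otherwise. See \cite[Theorem 12.1.4]{BCD} and \cite[Theorem 1]{CDP}.

\item[(F3)] (Koebe's lemma \cite[Section 9.1]{Pom}.) If $k\not\equiv0$ is bounded
and holomorphic on $\D$, and $C_n\subset\D$ are Jordan arcs with
$\max_{C_n}|k|\to0$, then $\operatorname{diam}C_n\to0$.
\end{enumerate}

\begin{definition}[\cite{GZ}]
We call $\zeta\in\partial\D$ a \emph{self-contact point} if, for some $t>0$,
there are points $z_n\to\zeta$ in $\D$ with $\varphi_t(z_n)\to\zeta$. The
semiflow is \emph{analytic} at such a point if some $\varphi_\tau$, $\tau>0$,
extends analytically to a neighborhood of it.
\end{definition}

Our standing hypothesis is the following.
\begin{enumerate}
\item[(H)] The semiflow is analytic at its self-contact points, and each $u_t$
has a finite limit $u_t(\zeta)$ at each fixed point $\zeta$.
\end{enumerate}
Every fixed point is a self-contact point, so (H) holds under the hypothesis of
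\cite{GZ}, which asks for continuity of $(u_t)$ at all self-contact points.

Lemma \ref{linear}, which concerns only the semiflow, shows that there are
finitely many fixed points $\zeta_0,\dots,\zeta_m$ and that every $\varphi_t$ is
analytic at each of them. Let $\alpha_j$ be the spectral value at $\zeta_j$. The
function $t\mapsto|u_t(\zeta_j)|$ is multiplicative, and it is measurable as a
pointwise limit of continuous functions. So
$$|u_t(\zeta_j)|=\e^{\beta_jt}\qquad(t>0)$$
for some $\beta_j\in[-\infty,\infty)$. Put
\begin{equation}\label{gamma}
\gamma_j=2\alpha_j/p+\beta_j\quad(0\leq j\leq m),\qquad
\gamma_j=-\infty\quad(j>m),
\end{equation}
and number the points so that $\gamma_1\geq\gamma_2\geq\cdots$. As in \cite{GZ},
$\lfloor a,b\rceil$ stands for $\{\lambda\in\C:a\leq\re\lambda\leq b\}$.

\begin{remark}
These are the exponents of \cite{GZ}. The points $\zeta_j$ are introduced there
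as the self-contact points, with the observation that they are all fixed; we do
not need that observation. Our $\beta_j$ is their $\re\beta_j$. The minus sign in
\cite[(2.1)]{GZ} is a misprint: the proofs there use the sign above, as the
example $u_t\equiv\e^t$ requires.
\end{remark}

\section{Main results}\label{results}

The first theorem is \cite[Theorem 3.1]{GZ}.

\begin{theorem}[Gao--Zhou]\label{main}
Let $A$ generate a $C_0$-semigroup $(u_tC_{\varphi_t})$ on $A^p$, with
$(\varphi_t)$ hyperbolic, and assume \textup{(H)}. Then
$$\sigma(A)=\begin{cases}
\lfloor-\infty,\gamma_2\rceil\cup\lfloor\gamma_1,\gamma_0\rceil
 &\text{if }\gamma_0\geq\gamma_1,\\
\lfloor-\infty,\gamma_2\rceil\cup\lfloor\gamma_0,\gamma_1\rceil
 &\text{if }\gamma_2<\gamma_0<\gamma_1,\\
\lfloor-\infty,\gamma_1\rceil&\text{if }\gamma_0\leq\gamma_2.
\end{cases}$$
\end{theorem}

We deduce it from a counting statement. Let
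$$J(\lambda)=\{j\in\{0,\dots,m\}:\alpha_j(\re\lambda-\gamma_j)>0\}.$$
Thus $0\in J(\lambda)$ when $\re\lambda>\gamma_0$, and an index $j\geq1$ belongs
to $J(\lambda)$ when $\re\lambda<\gamma_j$.

\begin{theorem}\label{index}
Under the same hypotheses, let $\lambda\in\C$ and $n=\#J(\lambda)$.
\begin{enumerate}
\item If $\re\lambda\neq\gamma_j$ for all $j$, then $\lambda-A$ is Fredholm of
index $1-n$. It is surjective if $n=0$ and injective if $n\geq1$.
\item If $\re\lambda=\gamma_j$ for some $j$, then $\lambda-A$ is not Fredholm.
\end{enumerate}
\end{theorem}

In particular, the essential spectrum of $A$ is the union of the lines
$\re\lambda=\gamma_j$ with $\gamma_j$ finite. When $\gamma_0$ and $\gamma_1$ are
finite, this is \cite[Theorem 3.3]{GZ}, whose proof also describes the range of
$\lambda-A$.

\section{Semiflows and semicocycles}\label{flows}

We begin with the local form of the semiflow; compare \cite[Theorem 4.1]{GZ}.

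\begin{lemma}\label{linear}
Let $\zeta$ be a fixed point. Then $\zeta$ has a spectral value $\alpha$, and
there is a conformal map $\Psi(z)=1-\bar\zeta z+O(|z-\zeta|^2)$ of a neighborhood
of $\zeta$ such that, for each $t\geq0$ and all $z\in\D$ near $\zeta$,
\begin{equation}\label{local}
G=-\alpha\Psi/\Psi',\qquad \re h=-\alpha^{-1}\log|\Psi|+\mathrm{const},\qquad
\Psi\circ\varphi_t=\e^{-\alpha t}\Psi.
\end{equation}
Moreover, there are finitely many fixed points $\zeta_j$, and $\re h$ is bounded
on $\D\setminus\bigcup_jB(\zeta_j,r)$ for every $r>0$.
\end{lemma}

\begin{proof}
By (H), some $\varphi_\tau$ is analytic at $\zeta$. By (F2) its multiplier is
$\e^{-\alpha\tau}\neq1$. Koenigs' linearization theorem \cite[Theorem 8.2]{Mil}
gives a conformal map $\Psi$, normalized as stated, with
$\Psi\circ\varphi_\tau=\e^{-\alpha\tau}\Psi$. For small $r$, the preimage under
$\Psi$ of the sector
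$$\Sigma_r=\{w:0<|w|\leq r,\ |\arg w|\leq\pi/4\}$$
lies in a Stolz angle of $\D$ at $\zeta$ and contains a final segment of the
radius to $\zeta$. On this sector $k=h\circ\Psi^{-1}$ satisfies
$k(\e^{-\alpha\tau}w)=k(w)+\tau$ for small $w$. So $wk'(w)$ is invariant under
$w\mapsto\e^{-|\alpha|\tau}w$. By (F2) it tends to $-1/\alpha$ as $w\to0$, hence
it equals $-1/\alpha$. This is the first identity in \eqref{local} on an open
set, and it extends to all $z\in\D$ near $\zeta$ by the identity theorem. The
other two follow by integrating $h'=1/G$ and
$\partial_t\varphi_t=G\circ\varphi_t$.

Let $Z$ be the closed set of points of $\partial\D$ near which $\re h$ is
unbounded. By \eqref{local}, each fixed point is an isolated point of $Z$.
Conversely, let $\zeta\in Z$, and take $z_n\to\zeta$ with $h(z_n)\to\infty$. For
$c\notin\overline{h(\D)}$, the bounded function $1/(h-c)$ tends to $0$ uniformly
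on the arcs $\{\varphi_s(z_n):0\leq s\leq t\}$. By (F3),
$\varphi_t(z_n)\to\zeta$ for every $t$. So $\zeta$ is a self-contact point, some
$\varphi_\tau$ is analytic at $\zeta$, and $\varphi_\tau(\zeta)=\zeta$. By (F2),
$\zeta$ is a fixed point. Thus $Z$ is the set of fixed points. It is compact and
discrete, and both remaining assertions follow.
\end{proof}

The next lemma is well known (see \cite{Kon} for Hardy spaces). For
$\lambda\in\C$ put
$$R_tf=\int_0^t\e^{-\lambda s}T_sf\,\dd s,$$
which belongs to $A^p$ whenever $f$ does.

\begin{lemma}\label{generator}
There is a holomorphic function $g$ on $\D$ with
$u_t=\exp\int_0^tg\circ\varphi_s\,\dd s$. For $F,f\in A^p$, we have $F\in D(A)$
and $(\lambda-A)F=f$ if and only if
\begin{equation}\label{ode}
\lambda F-GF'-gF=f.
\end{equation}
Every holomorphic solution $F$ of \eqref{ode} on $\D$, in $A^p$ or not, satisfies
\begin{equation}\label{duhamel}
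F=\e^{-\lambda t}T_tF+R_tf\qquad(t\geq0).
\end{equation}
\end{lemma}

\begin{proof}
If $F\in D(A)$, then wherever $F\neq0$ the quotient
$u_t=T_tF/(F\circ\varphi_t)$ has the right derivative $g=(AF-GF')/F$ at $t=0$.
Since $D(A)$ is dense, this defines a holomorphic function $g$ on all of $\D$,
and $AF=GF'+gF$ on $D(A)$. The cocycle identity gives
$\partial_tu_t=u_t\cdot g\circ\varphi_t$, hence the formula for $u_t$. If $F$
solves \eqref{ode}, then $\partial_t(\e^{-\lambda t}T_tF)=-\e^{-\lambda t}T_tf$
pointwise, which is \eqref{duhamel}. If also $F,f\in A^p$, then \eqref{duhamel}
can be differentiated in norm at $t=0$, and gives $(\lambda-A)F=f$.
\end{proof}

\section{Eigenfunctions of generators}\label{eigen}

From here until the proof of Theorem \ref{index}(1) is complete, we fix
$f\in A^p$ and $\lambda$ with $\re\lambda\neq\gamma_j$ for all $j$. A
\emph{solution} means a holomorphic solution of \eqref{ode} on $\D$. Put
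$$L(z)=\int_0^z\frac{\lambda-g}{G}\,\dd\xi,\qquad E=\e^L.$$
Equation \eqref{ode} says that $(F/E)'=-f/(GE)$, so the solutions are
\begin{equation}\label{solution}
F(z)=E(z)\Bigl(F(0)-\int_0^z\frac{f}{GE}\,\dd\xi\Bigr),
\end{equation}
with $F(0)$ arbitrary. With $\log u_t=\int_0^tg\circ\varphi_s\,\dd s$, we also
have
\begin{equation}\label{shift}
L\circ\varphi_t-L=\lambda t-\log u_t.
\end{equation}

Each point $\zeta_j$ with $j\in J(\lambda)$ prescribes the value $F(0)$.

\begin{lemma}\label{necessary}
For $j\in J(\lambda)$, the integrals along the radii
$$\ell_j(f)=\int_0^{\zeta_j}\frac{f}{GE}\,\dd\xi$$
define linearly independent bounded functionals on $A^p$. If a solution $F$ lies
in $A^p_{\zeta_j}$, then $F(0)=\ell_j(f)$.
\end{lemma}

\begin{proof}
Take $\alpha=\alpha_j$, and $\Psi$, $\Sigma_r$ as in Lemma \ref{linear} and its
proof. Let $M(w)=|w|^{2/p}|E(\Psi^{-1}(w))|$ on $\Sigma_r$. By \eqref{local} and
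\eqref{shift},
$$\frac{M(\e^{-\alpha}w)}{M(w)}
=\frac{\e^{\re\lambda-2\alpha/p}}{|u_1(\Psi^{-1}(w))|}
\longrightarrow\e^{\re\lambda-\gamma_j}\in(0,\infty]\qquad(w\to0).$$
As $j\in J(\lambda)$, the limit exceeds $1$ if $\alpha>0$ and is less than $1$ if
$\alpha<0$. In both cases, for small $\delta,r>0$, the function $|w|^\delta M(w)$
on $\Sigma_r$ does not decrease when $w$ is replaced by $\e^{-|\alpha|}w$. It is
therefore bounded below by its minimum on the compact set
$\Sigma_r\cap\{|w|\geq\e^{-|\alpha|}r\}$. Hence, for some $c>0$,
$$|E(\rho\zeta_j)|\geq c(1-\rho)^{-2/p-\delta}\qquad(0\leq\rho<1).$$
Since $|G(\rho\zeta_j)|\asymp1-\rho$, it follows from \eqref{growth} that the
integrand of $\ell_j(f)$ is at most $C\|f\|_\D(1-\rho)^{\delta-1}$. So $\ell_j$
is bounded. If $F\in A^p_{\zeta_j}$, then \eqref{growth} also shows that
$F/E\to0$ along the radius, and \eqref{solution} gives $F(0)=\ell_j(f)$.

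On polynomials, the $\ell_j$ are given by nonzero finite measures carried by
disjoint open radii. The union of the closed radii has empty interior and
connected complement. By Mergelyan's theorem \cite[Theorem 20.5]{Rud}, the
polynomials are dense among the continuous functions on such a compact set. So
the $\ell_j$ are linearly independent.
\end{proof}

Nothing is assumed about the boundary behavior of $g$. The next lemma shows that,
up to a bounded factor, $E$ behaves as if $g$ were continuous at $\zeta_j$.

\begin{lemma}\label{average}
Suppose $\gamma_j\neq-\infty$, and put $\theta=(\gamma_j-\re\lambda)/\alpha_j$.
There is a holomorphic function $\Lambda$ on $\D$ such that
$|E|\asymp\e^{\re\Lambda}$ near $\zeta_j$, and $(z-\zeta_j)\Lambda'(z)$ tends to
a finite limit with real part $\theta-2/p$ as $z\to\zeta_j$.
\end{lemma}

\begin{proof}
Each $u_s$ has a finite nonzero limit at $\zeta_j$. Hence the closed sets
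$$\bigl\{s\in[1,2]:\bigl|\log|u_s|\bigr|\leq N\text{ on }B(\zeta_j,1/N)\bigr\},
\qquad N=1,2,\dots,$$
cover $[1,2]$. By Baire's theorem one of them contains an interval $[a,b]$ with
$a<b$. Let
$$\Lambda=\frac1{b-a}\int_a^bL\circ\varphi_s\,\dd s.$$
By \eqref{shift}, $\re(\Lambda-L)$ is bounded near $\zeta_j$. Since
$G\cdot(L\circ\varphi_s)'=\partial_s(L\circ\varphi_s)$,
$$G\Lambda'=\frac{L\circ\varphi_b-L\circ\varphi_a}{b-a}
=\lambda-\frac{\log u_b-\log u_a}{b-a}.$$
The sets $B(\zeta_j,r)$ are connected, so $\log u_a$ and $\log u_b$ have finite
limits at $\zeta_j$. Thus $G\Lambda'$ has a limit with real part
$\re\lambda-\beta_j$. Finally, $(z-\zeta_j)/G(z)\to-1/\alpha_j$ by \eqref{local},
and $(\beta_j-\re\lambda)/\alpha_j=\theta-2/p$.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{index}}\label{proofs}

Three claims will show that the conditions of Lemma \ref{necessary} are the only
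ones. The first handles the fixed points with $\gamma_j>\re\lambda$.

\begin{claim}\label{rays}
Suppose $\gamma_j>\re\lambda$. If $j=0$, every solution lies in $A^p_{\zeta_0}$.
If $j\geq1$, some solution lies in $A^p_{\zeta_j}$.
\end{claim}

\begin{proof}
Take $\theta$ and $\Lambda$ from Lemma \ref{average}. If $j=0$, then $\theta>0$
and we put $I=[1,\infty)$. If $j\geq1$, then $\theta<0$ and we put $I=(0,1]$.
We regard all functions as functions of $x=(\zeta_j-z)/(\zeta_j+z)$, and work on
a small half-disk
$$H=\{x:\re x>0,\ |x|\leq r\}.$$
On $H$ we have $|\dd z/\dd x|\asymp1$, $1-|z|\asymp\re x$ and $|G|\asymp|x|$. So
$\|f\|_H<\infty$, and every solution $F$ satisfies
\begin{equation}\label{derivative}
\Bigl|\frac{\dd}{\dd x}\frac FE\Bigr|\leq\frac{C|f|}{|x|\,|E|}.
\end{equation}
Choose $r$ so small that, on $H$, $|E|\asymp\e^{\re\Lambda}$ and
$x\,\dd\Lambda/\dd x$ is bounded, with real part within $|\theta|/2$ of
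$\theta-2/p$. By Fubini's theorem we can also arrange that $f$ is integrable over
the semicircle $H\cap\{|x|=r\}$. Integrating $\dd\Lambda/\dd x$ along a ray gives
\begin{equation}\label{potter}
|E(x)/E(sx)|\leq Cs^{2/p-\theta/2}\qquad(s\in I,\ \ x,sx\in H).
\end{equation}
Integrating \eqref{derivative} from $x$ to $\sigma x$, where $\sigma\in I$ and
$x,\sigma x\in H$, we obtain
\begin{equation}\label{hardy}
\Bigl|F(x)-E(x)\frac{F(\sigma x)}{E(\sigma x)}\Bigr|\leq CQ(x),\qquad
Q(x)=\int_Is^{2/p-\theta/2}\,|(f\mathbf 1_H)(sx)|\,\frac{\dd s}s.
\end{equation}
Dilation by $s$ multiplies $L^p(\C)$ norms by $s^{-2/p}$. So Minkowski's
inequality gives
$$\|Q\|_H\leq\|f\|_H\int_Is^{-\theta/2}\,\frac{\dd s}s
=\frac2{|\theta|}\|f\|_H<\infty.$$

Let $j=0$. On the semicircle $\Lambda$ is bounded, so $|E|\asymp1$ there, and
$F/E$ is bounded there by \eqref{derivative}. Taking $s=\sigma=r/|x|$ in
\eqref{potter} and \eqref{hardy} gives
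$$|F(x)|\leq C|x|^{\theta/2-2/p}+CQ(x),$$
and the right side is in $L^p(H)$.

Let $j\geq1$. By \eqref{growth}, \eqref{derivative} and \eqref{potter}, the
derivative of $(F/E)(sx)$ with respect to $s\in I$ is $O(s^{|\theta|/2-1})$,
locally uniformly for $x$ in the interior of $H$. So
$\lim_{\sigma\to0}(F/E)(\sigma x)$ exists and is holomorphic in $x$. It is
constant on rays, hence equal to a constant $c$. By \eqref{hardy}, the solution
$F-cE$ is bounded by $CQ$.
\end{proof}

Now suppose $\gamma_j<\re\lambda$, where $\gamma_j=-\infty$ is allowed and
$j\leq m$. Put $S=\e^{-\lambda}T_1$. The function
$|\e^{-\lambda}u_1|\,|\varphi_1'|^{-2/p}$ tends to $\e^{\gamma_j-\re\lambda}<1$
at $\zeta_j$. By the change of variables $z\mapsto\varphi_1(z)$, there is $q<1$
such that, for small $r$ and all holomorphic $F$,
\begin{equation}\label{contract}
\|SF\|_Y\leq q\,\|F\|_{\varphi_1(Y)}
\qquad\text{for all Borel sets }Y\subset B(\zeta_j,r).
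\end{equation}

\begin{claim}\label{attract}
If $\gamma_0<\re\lambda$, some solution lies in $A^p_{\zeta_0}$.
\end{claim}

\begin{proof}
For small $r$, $\varphi_1$ maps $U=B(\zeta_0,r)$ into itself. By
\eqref{contract}, $S^Nf\to0$ in $L^p(U)$, and the functions
$R_Nf=\sum_{k<N}S^kR_1f$ converge in $L^p(U)$ as $N\to\infty$. Both sequences
then converge locally uniformly on $U$. Since $(\lambda-A)R_Nf=f-S^Nf$
\cite[Lemma II.1.9]{EN}, the limit of $R_Nf$ satisfies \eqref{ode} on $U$. As $U$
is connected, this limit is the restriction of one of the functions
\eqref{solution}.
\end{proof}

The last claim carries integrability from $\zeta_0$ to the rest of the circle.

\begin{claim}\label{transport}
Let $F$ be a solution in $A^p_{\zeta_0}$. Then $F\in A^p_\zeta$ for every
$\zeta\in\partial\D$ that is not fixed, and $F\in A^p_{\zeta_j}$ whenever
$1\leq j\leq m$ and $\gamma_j<\re\lambda$.
\end{claim}

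\begin{proof}
Choose $r$ with $\|F\|_{B(\zeta_0,3r)}<\infty$, and a smooth function $\chi$ on
$\C$ that equals $1$ on $B(\zeta_0,2r)$ and vanishes on
$\D\setminus B(\zeta_0,3r)$. The function
$$K(z)=\frac1\pi\int_\D\frac{F(\xi)\,\bar\partial\chi(\xi)}{z-\xi}\,\dd V(\xi)$$
lies in $L^p(\D)$ by Young's inequality, is bounded on $B(\zeta_0,r)$, and
satisfies $\bar\partial K=F\bar\partial\chi$ in $\D$. So $F_1=\chi F-K$ belongs to
$A^p$, and $F-F_1$ is bounded on $B(\zeta_0,r)$.

Let $\epsilon>0$ and $W=\D\setminus\bigcup_iB(\zeta_i,\epsilon)$. By Lemma
\ref{linear}, $\re h$ is bounded on $W$. It is also bounded above on
$\D\setminus B(\zeta_0,r)$, because it tends to $-\infty$ at
$\zeta_1,\dots,\zeta_m$. Since $h\circ\varphi_t=h+t$, we get
$\varphi_t(W)\subset B(\zeta_0,r)$ for some $t$. Hence
$$|T_tF|\leq|T_tF_1|+C\,|T_t1|\qquad\text{on }W.$$
Both $T_tF_1$ and $T_t1$ are in $A^p$, so \eqref{duhamel} gives $\|F\|_W<\infty$.
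This proves the first assertion.

For the second, note that $\varphi_1'(\zeta_j)>1$. Choose $r'$ so that no other
fixed point lies in the closure of $B(\zeta_j,r')$. Then choose a new $r<r'$ so
small that \eqref{contract} holds and
$$|z-\zeta_j|\leq|\varphi_1(z)-\zeta_j|<r'\qquad\text{on }B(\zeta_j,r).$$
For $0<\epsilon<r$, put $Y=B(\zeta_j,r)\setminus B(\zeta_j,\epsilon)$ and
$Y'=B(\zeta_j,r')\setminus B(\zeta_j,r)$. Then $\varphi_1(Y)\subset Y\cup Y'$, so
\eqref{duhamel} and \eqref{contract} give
$$\|F\|_Y\leq q\|F\|_Y+q\|F\|_{Y'}+\|R_1f\|_\D.$$
All these terms are finite by the first part. Thus $\|F\|_Y$ is bounded
independently of $\epsilon$, and $F\in A^p_{\zeta_j}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{index}}]
(1) We show that a solution $F$ belongs to $A^p$ if and only if
\begin{equation}\label{criterion}
F(0)=\ell_j(f)\qquad\text{for all }j\in J(\lambda).
\end{equation}
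Necessity is Lemma \ref{necessary}. Assume \eqref{criterion}. For
$j\in J(\lambda)$, Claim \ref{rays} or Claim \ref{attract} provides a solution in
$A^p_{\zeta_j}$. By Lemma \ref{necessary} its value at $0$ is $\ell_j(f)$, so it
is $F$. If $0\notin J(\lambda)$, then $F\in A^p_{\zeta_0}$ by Claim \ref{rays}.
So $F\in A^p_{\zeta_0}$ in any case, and Claim \ref{transport} covers all the
remaining points of $\partial\D$. Hence $F\in A^p$.

If $n=0$, the criterion and Lemma \ref{generator} show that $\lambda-A$ is
surjective with kernel $\C E$. If $n\geq1$, they show that $\lambda-A$ is
injective, with range
$$\{f\in A^p:\ell_i(f)=\ell_j(f)\text{ for all }i,j\in J(\lambda)\}.$$
By Lemma \ref{necessary} this range is closed and has codimension $n-1$.

(2) Let $P$ be a polynomial and $v_t=\exp\int_0^tP\circ\varphi_s\,\dd s$. Then
$(v_t)$ is a semicocycle, and $v_t\to1$ uniformly on $\D$ as $t\to0$. So
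$(v_tu_tC_{\varphi_t})$ is a $C_0$-semigroup. By Lemma \ref{generator} its
generator is $A+M_P$, where $M_P$ is multiplication by $P$. By dominated
convergence, $v_t(z)\to\e^{tP(\zeta_j)}$ as $z\to\zeta_j$. Thus the new semigroup
satisfies (H), with exponents $\gamma_j+\re P(\zeta_j)$.

Suppose $\re\lambda=\gamma_k$. Choose polynomials $P_\pm$ with
$P_\pm(\zeta_k)=\pm1$ and $P_\pm(\zeta_j)=1$ for $j\neq k$. For small
$\epsilon>0$, part (1), which does not use the ordering of the exponents, applies
to both operators $\lambda-A-\epsilon M_{P_\pm}$. Their sets $J(\lambda)$ differ
exactly in the element $k$, so their indices differ by one. But bounded
perturbations of small norm preserve the index of a closed Fredholm operator
\cite[Theorem IV.5.17]{Kat}. Hence $\lambda-A$ is not Fredholm.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By Theorem \ref{index}, $\lambda\notin\sigma(A)$ exactly when $\re\lambda$
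differs from every $\gamma_j$ and $J(\lambda)$ has one element. Since
$\gamma_1\geq\gamma_2\geq\cdots$, that element is $0$ or $1$. The two
possibilities mean, respectively,
$$\re\lambda>\max\{\gamma_0,\gamma_1\}\qquad\text{and}\qquad
\gamma_2<\re\lambda<\min\{\gamma_0,\gamma_1\}.$$
Taking complements,
$$\sigma(A)=\lfloor-\infty,\gamma_2\rceil\cup
\bigl\lfloor\min\{\gamma_0,\gamma_1\},\max\{\gamma_0,\gamma_1\}\bigr\rceil,$$
which is the stated set in each of the three cases.
\end{proof}

\section{Further remarks}\label{further}

Theorem \ref{index} also locates the eigenvalues off the lines
$\re\lambda=\gamma_j$. They are the points with $J(\lambda)=\emptyset$, that is,
with $\gamma_1<\re\lambda<\gamma_0$. This agrees with \cite[Theorem 6.1]{GZ}.

The weights $u_t$ were never assumed bounded. Away from the fixed points, the
proof of Claim \ref{transport} uses only that $T_t$ maps $A^p$ into itself.
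Analyticity at the self-contact points enters only through Lemma \ref{linear}.
The question raised in \cite{GZ} of describing the spectrum without that
hypothesis is not addressed here.

\end{document}
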